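\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\l{\lambda}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\Ric{\operatorname{Ric}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Biharmonic almost complex structures in homotopy classes]{Minimizing biharmonic almost complex structures in homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian four-manifold. We prove that every homotopy class of almost complex structures on $M$ contains a smooth minimizer of $\int_M|\Delta J|^2dv$, provided that $g$ is not a Ricci-flat K\"ahler metric. For a Ricci-flat K\"ahler metric the same holds with at most two possible exceptions for each orientation. This improves a theorem of W. He, which gives a minimizer in at least one of the classes $\sigma$ and $p(\sigma)$, where $p$ is Donaldson's involution.

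A minimizing sequence which leaves its class loses at least the energy $\Theta$ of a least-energy essential map $S^4\to S^2$. We show that such a map can be glued into a biharmonic almost complex structure at a cost strictly less than $\Theta$, unless the structure is Ricci-flat K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian four-manifold, and let $\cJ_g$ be the set of smooth $g$-orthogonal almost complex structures on $M$. W. He \cite{He} introduced the energy
\begin{equation}
\cE_2(J)=\int_M|\Delta J|^2dv,\qquad J\in\cJ_g,
\end{equation}
where $\Delta=-\nabla^*\nabla$, and named its critical points \emph{biharmonic almost complex structures}. We scale the norm on endomorphisms so that $|J|=1$, which divides the energy of \cite{He} by four. The energy vanishes exactly on K\"ahler structures. The subject of this paper is whether
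\[
E_0(\sigma)=\inf\{\cE_2(J): J\in\cJ_g,\ J\in\sigma\}
\]
is attained, for a given homotopy class $\sigma$ of almost complex structures.

Dimension four is critical for this problem. Weak solutions are smooth, by Chang-Wang-Yang \cite{CWY} for biharmonic maps into spheres and by He-Jiang \cite{HJ} for almost complex structures, but weak $W^{2,2}$ limits need not preserve homotopy classes. For maps into a target with $\pi_4=0$ every class contains a minimizer; see He-Jiang-Lin \cite{HJL}, and see \cite{LRT} for a recent account of the existence theory. An almost complex structure, however, is a section of an $S^2$-bundle, and $\pi_4(S^2)=\Z/2$. Changing a section over a ball by the nonzero element defines Donaldson's involution $p$ on the set of homotopy classes \cite[Section 6]{D}. The main result of \cite{He} (Theorem 3 there) is that \emph{at least one} of $\sigma$ and $p(\sigma)$ contains a minimizer.

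We prove that both classes do, outside one very special situation. Call $\sigma$ \emph{exceptional} if $g$ is Ricci-flat and $p(\sigma)$ contains some $J\in\cJ_g$ with $\nabla J=0$.

\begin{thm}\label{main1}
Let $(M,g)$ be a closed connected Riemannian four-manifold, and let $\sigma$ be a homotopy class of almost complex structures which is not exceptional. Then $E_0(\sigma)$ is attained by a smooth biharmonic almost complex structure in $\sigma$. Moreover, every minimizing sequence in $\sigma$ has a subsequence which converges strongly in $W^{2,2}$ to such a minimizer.
\end{thm}

In particular the minimizers in $\sigma$ form a compact subset of $W^{2,2}$. Exceptional classes are rare, and we obtain the following.

\begin{thm}\label{main2}
If $g$ is not a Ricci-flat K\"ahler metric, then every homotopy class of almost complex structures contains a minimizer. This applies to all metrics on $M$ if $M$ is not finitely covered by a torus or a $K3$ surface. If $g$ is Ricci-flat K\"ahler, then for each orientation all but at most two classes contain a minimizer.
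\end{thm}

For simply-connected non-spin $M$, existence in every class is also stated in \cite[Theorem 2]{He}. It is deduced there from the assertion that $p(\sigma)=\sigma$ on such manifolds. That assertion is not correct, as we explain in the Appendix; Theorem \ref{main2} shows that the existence statement is nevertheless true.

The proofs rest on a comparison of $E_0(\sigma)$ with $E_0(p(\sigma))$. Call a map $S^4\to S^2$ \emph{essential} if it is not null-homotopic, and set
\begin{equation}\label{theta}
\begin{split}
\cP(v)&=\int_{S^4}\big(|\Delta v|^2+2|\nabla v|^2\big),\\
\Theta&=\inf\{\cP(v): v\in C^\infty(S^4,S^2)\text{ is essential}\}.
\end{split}
\end{equation}
Here $S^4$ is the unit sphere and $v$ is regarded as $\R^3$-valued. The functional $\cP$ is the quadratic form of the Paneitz operator. It is conformally invariant, and in any stereographic chart it equals $\int_{\R^4}|\Delta_0v|^2dx$, where $\Delta_0$ is the Euclidean Laplacian.

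\begin{thm}\label{main3}
We have $0<\Theta<1480\pi^2$. For every $(M,g)$ and every $\sigma$,
\[
E_0(\sigma)\le E_0(p(\sigma))+\Theta,
\]
and the inequality is strict if $\sigma$ is not exceptional. If $\sigma$ contains no minimizer, then $E_0(\sigma)=\Theta$.
\end{thm}

Let us outline the argument. Following \cite{He}, we work directly with a minimizing sequence and its defect measure, in the sense of F. H. Lin \cite{Lin}. In Section 2 we show that if the weak limit leaves $\sigma$, then it lies in $p(\sigma)$ and the defect measure has an atom of mass at least $\Theta$. The first conclusion is in \cite{He}. To get the exact constant in the second, we replace the extension theorem of \cite{He} by a cut along a well-chosen sphere, which costs no energy in the limit.

It then suffices to change the class of the limit $J$ at a cost less than $\Theta$. This strategy goes back to Aubin \cite{Aubin} for the Yamabe problem, and to Brezis-Coron \cite{BC} and Jost \cite{Jost} for harmonic maps. Angelsberg \cite{An} studied the analogous large solutions for biharmonic maps into $S^4$. We insert a minimizer of \eqref{theta} at scale $\l$. At a point where $\nabla J\ne0$ this saves energy of order $\l$. If $J$ is K\"ahler, the leading term has order $\l^2\log(1/\l)$. It combines the Ricci curvature of $g$ with the curvature of the canonical bundle, and the two can have opposite effects. The term can be made negative for every nonzero Ricci tensor, provided that at some point the singular values of the differential of the bubble satisfy
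\[
s_1^2+s_2^2<6s_1s_2.
\]
The main difficulty is that no formula for the bubble is available. In Section 3 we show by a Bochner argument that a bubble without such a point would have energy at least $1944\pi^2$, which exceeds the energy of an explicit essential map. The gluing is carried out in Section 4.

In the Appendix we discuss the involution $p$, and the exceptional classes, for which we do not decide whether a minimizer exists.

\section{Limits of energy-minimizing sequences}

In this section we determine the least energy that a minimizing sequence must lose if it leaves its homotopy class. Give $M$ the orientation induced by $\sigma$. Let $V\cong\Lambda^+$ be the bundle of skew endomorphisms of $TM$ whose two-forms are self-dual, with
\[
\langle a,b\rangle=-\tfrac14\operatorname{tr}(ab),\qquad a\times b=\tfrac12[a,b].
\]
Each fibre is a copy of $\R^3$ with its usual products, and the Levi-Civita connection preserves both. The elements of $\cJ_g$ inducing the given orientation are the unit sections of $V$.

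We treat two problems at once. Consider
\[
\cF(u)=\int_N\big(|\Delta u|^2+c|\nabla u|^2\big)dv
\]
on unit sections of a bundle $V\to N$, where either
\begin{enumerate}
\item[(a)] $N=M$, $V$ is as above and $c=0$, so that $\cF=\cE_2$; or
\item[(b)] $N=S^4$, $V=S^4\times\R^3$ and $c=2$, so that $\cF=\cP$.
\end{enumerate}
Two continuous unit sections $u,u'$ which agree outside a ball define, in a trivialization over the ball, a map from the double of the ball to $S^2$. Let $d(u,u')\in\pi_4(S^2)=\Z/2$ be its class. By the definition of $p$ we have $[u']=p^{d(u,u')}[u]$. In case (b), $p$ exchanges the two homotopy classes.

Write $\Pi(a)=a/|a|$. Since $W^{2,2}\subset W^{1,4}$, the map $\Pi$ acts continuously on nowhere vanishing sections of class $C^0\cap W^{2,2}$. By mollifying and applying $\Pi$, a unit section of this class can be approximated in $C^0\cap W^{2,2}$ by smooth ones. Such sections are therefore admissible competitors.

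Let $u_k$ be a minimizing sequence for $\cF$ among smooth unit sections in a class $\sigma$. It is bounded in $W^{2,2}$ by the elliptic estimate. After passing to a subsequence, $u_k$ converges to a unit section $u$, weakly in $W^{2,2}$ and strongly in $W^{1,2}$, and there are Radon measures $\nu,\mu$ with
\[
|\Delta(u_k-u)|^2dv\rightharpoonup\nu,\qquad|\nabla u_k|^4dv\rightharpoonup\mu .
\]
Expanding the square gives
\begin{equation}\label{split}
\inf_\sigma\cF=\cF(u)+\nu(N).
\end{equation}

\begin{prop}\label{limit}
The limit $u$ is a smooth critical point of $\cF$. If $u\notin\sigma$, then $u\in p(\sigma)$ and $\nu(\{x\})\ge\Theta$ for some $x\in N$.
\end{prop}

We need three lemmas. In case (a) the first is \cite[Lemma 3.2]{He}.

\begin{lemma}\label{smooth}
The limit $u$ is smooth. It satisfies $u\times\Delta^2u=0$ in case (a), and $u\times\Delta_0^2u=0$ in every stereographic chart in case (b).
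\end{lemma}

\begin{proof}
Let $\xi$ be a smooth section of $V$. The sections $u_k^t=\exp(t\,\xi\times)u_k$ belong to $\sigma$, and $\cF(u_k^t)=\cF(u_k)+2t\ell(u_k,\xi)+O(t^2)$ uniformly in $k$, where
\[
\ell(u,\xi)=\int_N\langle\Delta u,\Delta\xi\times u+2\nabla_i\xi\times\nabla_iu\rangle+c\langle\nabla_iu,\nabla_i\xi\times u\rangle .
\]
We have used $\langle a,\xi\times a\rangle=0$. The convergence of $u_k$ gives $\ell(u_k,\xi)\to\ell(u,\xi)$. Hence $0\le2t\ell(u,\xi)+Ct^2$ for all small $t$, and $\ell(u,\xi)=0$.

In case (a) this says that $\int_M\langle\Delta u,\Delta[u,T]\rangle dv=0$ for every smooth endomorphism field $T$, because only the $V$-component of $T$ contributes. Every $W^{2,2}$ orthogonal almost complex structure on a closed four-manifold with this property is smooth \cite[Theorems 6.1 and 7.1]{HJ}.

In case (b), conformal invariance gives $\int_{\R^4}\langle\Delta_0u,\Delta_0(\xi\times u)\rangle dx=0$ for $\xi\in C_c^\infty(\R^4,\R^3)$. By approximation this holds for $\xi=u\times\eta$ with $\eta\in C^\infty_c$, and then $\xi\times u$ is the tangential part of $\eta$. Thus $u$ is a weakly extrinsic biharmonic map from $\R^4$ to $S^2$, and such maps are smooth \cite{CWY}. In both cases the equation follows by integration by parts.
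\end{proof}

The second lemma is the averaging argument of Schoen-Uhlenbeck \cite{SU}; compare White \cite{White}.

\begin{lemma}\label{small}
There is $\epsilon_0>0$ with the following property. Let $y_k\in C^0\cap W^{2,2}$ be unit sections converging in $L^1$ to a smooth unit section $y$. Suppose that every point has a neighborhood $U$ with $\limsup_k\int_U|\nabla y_k|^4dv<\epsilon_0$. Then $y_k$ is homotopic to $y$ for large $k$.
\end{lemma}

\begin{proof}
Trivialize $V$ over $B_t(x)$ by radial parallel transport, and let $\cA_ty_k(x)\in V_x$ be the mean of $y_k$ over this ball. The connection form is $O(t)$ and $|y_k|=1$, so the Poincar\'e inequality gives
\[
1-|\cA_ty_k(x)|\le C\|\nabla y_k\|_{L^4(B_t(x))}+Ct^2 .
\]
Choose $\epsilon_0$ with $C\epsilon_0^{1/4}\le1/4$. By compactness of $N$ there is $t_0>0$ such that $|\cA_ty_k|\ge1/2$ and $|\cA_ty|\ge1/2$ for $0<t\le t_0$ and all large $k$. So $y_k$ is homotopic to $\Pi(\cA_{t_0}y_k)$, and $y$ to $\Pi(\cA_{t_0}y)$. Finally $\cA_{t_0}y_k\to\cA_{t_0}y$ uniformly.
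\end{proof}

\begin{lemma}\label{cut}
Let $w_k$ be smooth sections with $w_k\rightharpoonup0$ in $W^{2,2}$, and let $x_1,\dots,x_n$ be distinct points. For almost every small $r$ there are a subsequence and sections $z_k$, supported in $\bigcup_iB_{2r}(x_i)$, such that $z_k\to0$ in $C^0\cap W^{2,2}$, and $z_k$ has the same trace and normal derivative as $w_k$ on $\Sigma_r=\bigcup_i\p B_r(x_i)$.
\end{lemma}

\begin{proof}
Put $\eta_k=\|w_k\|^2_{W^{1,2}}+1/k$, so that $\eta_k\to0$. The functions
\[
r\mapsto\int_{\Sigma_r}|\nabla^2w_k|^2+\eta_k^{-1}\big(|w_k|^2+|\nabla w_k|^2\big)
\]
are bounded in $L^1(dr)$. By Fatou's lemma, for almost every $r$ their values at $r$ are bounded along a subsequence. The pairs $(w_k,\nabla_{\p_r}w_k)|_{\Sigma_r}$ are then bounded in $H^2\times H^1$ and tend to zero in $L^2\times L^2$. By interpolation they tend to zero in $H^{7/4}\times H^{3/4}$. The trace map
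\[
H^{9/4}(N)\to H^{7/4}(\Sigma_r)\times H^{3/4}(\Sigma_r)
\]
has a bounded right inverse \cite[Chapter 1]{LM}. Apply it, and multiply by a fixed cutoff function equal to $1$ near $\Sigma_r$. The resulting $z_k$ tend to zero in $H^{9/4}$, which embeds in $C^0\cap W^{2,2}$ in dimension four.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
The first statement is Lemma \ref{smooth}. Suppose $u\notin\sigma$. Let $x_1,\dots,x_n$ be the points with $\mu(\{x\})\ge\epsilon_0$; by Lemma \ref{small} there is at least one. Apply Lemma \ref{cut} to $w_k=u_k-u$, with $r$ so small that the balls $B_{3r}(x_i)$ are disjoint normal neighborhoods. For large $k$ in the subsequence define
\[
u_k'=\begin{cases}\Pi(u+z_k)&\text{on }\bigcup_iB_r(x_i),\\ u_k&\text{elsewhere.}\end{cases}
\]
Traces and normal derivatives match on $\Sigma_r$, so $u'_k\in C^0\cap W^{2,2}$. Since $\Pi(u+z_k)\to u$ in $W^{1,4}$, and $\mu(\{x\})<\epsilon_0$ away from the $x_i$, Lemma \ref{small} shows that $u_k'$ is homotopic to $u$ for large $k$. Now $u_k$ and $u_k'$ differ only on $n$ disjoint balls, so $\sigma$ is obtained from $[u]$ by a power of $p$. As $u\notin\sigma$, we conclude that $u\in p(\sigma)$ and that the difference class is nonzero on one of the balls. Passing to a subsequence, we may assume that it is the same ball $B_r(x_i)$ for all $k$.

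Use normal coordinates at $x_i$ and a radially parallel frame of $V$, and put $e=u(x_i)$. Below, $C$ is independent of $r$ and $k$. Let $\chi_r$ be a cutoff function supported in $B_{3r}$, equal to $1$ on $B_{2r}$, with $|\p^j\chi_r|\le Cr^{-j}$ for $j\le2$. Restrict $z_k$ to $B_{3r}$ and define
\[
y_k=\Pi\big(e+\chi_r(u-e)+z_k\big):\R^4\to S^2 .
\]
This map equals $e$ outside $B_{3r}$ and stays close to $e$, so it is null-homotopic on $S^4=\R^4\cup\{\infty\}$. As $|u-e|\le Cr$ on $B_{3r}$, the $W^{2,2}$ limit of $y_k$ has second derivatives bounded by $C/r$. Hence $\|\Delta_0y_k\|_{L^2}\le Cr+o(1)$ as $k\to\infty$.

Let $v_k$ be equal to $u_k$ on $B_r$ and to $y_k$ outside. Then $v_k\in C^0\cap W^{2,2}(S^4)$, and $v_k$ is essential because $y_k=u_k'$ on $B_r$. Therefore
\[
\Theta^{1/2}\le\|\Delta_0v_k\|_{L^2(\R^4)}\le\|\Delta_0w_k\|_{L^2(B_r)}+Cr+o(1).
\]
On $B_r$ we have $dv=(1+O(r^2))dx$ and
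\[
|\Delta_0w_k-\Delta w_k|\le Cr^2|\nabla^2w_k|+C(|\nabla w_k|+|w_k|).
\]
Letting $k\to\infty$ we obtain $\Theta^{1/2}\le\max_i\nu(\overline{B_r(x_i)})^{1/2}+Cr$. This holds for almost every small $r$, and we let $r\to0$.
\end{proof}

\section{An energy-minimizing bubble}

By a \emph{bubble} we mean a smooth essential map $v:S^4=\R^4\cup\{\infty\}\to S^2$ with $\cP(v)=\Theta$. The set of bubbles is invariant under conformal maps of $S^4$ and under $O(3)$. A bubble satisfies $v\times\Delta_0^2v=0$. Put $e=v(\infty)$, and let $A:\R^4\to e^\perp$ be the differential of $y\mapsto v(y/|y|^2)$ at $y=0$. Taylor's formula gives, as $|x|\to\infty$ and for all $j\ge0$,
\begin{equation}\label{tail}
\p^j(v-e-\psi)=O(|x|^{-2-j}),\qquad\psi(x)=\frac{Ax}{|x|^2}.
\end{equation}
We write $A_i=A(\p_i)$. The goal of this section is the following.

\begin{prop}\label{bubble}
There is a bubble for which the singular values $s_1,s_2$ of $A$ satisfy $s_1^2+s_2^2<6s_1s_2$.
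\end{prop}

Minimizing sequences for conformally invariant energies such as $\cP$ were analyzed by Gastel-Nerf \cite{GN}, and we claim no novelty for the existence of a bubble. We include the short deduction from Section 2.

\begin{lemma}\label{exist}
A bubble exists. In particular $\Theta>0$.
\end{lemma}

\begin{proof}
Let $u_k$ be a minimizing sequence for \eqref{theta}. The measures $|\nabla u_k|^4dv$ are nonzero, have no atoms, and transform naturally under conformal maps. By Hersch's lemma \cite{Hersch}, after composing $u_k$ with conformal maps we may assume that each of them has center of mass $0\in\R^5$. Take $u,\nu,\mu$ as in Section 2. If $u$ is essential, it is a bubble by \eqref{split}.

Otherwise, Proposition \ref{limit} and \eqref{split} show that $u$ is constant and that $\nu$ is supported at one point $x$. By the interior elliptic estimate, $u_k\to u$ in $W^{2,2}_{loc}(S^4\setminus\{x\})$, so $\mu$ is a multiple of $\delta_x$. The center of mass condition forces $\mu=0$. Then $u_k$ is null-homotopic for large $k$ by Lemma \ref{small}, a contradiction.
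\end{proof}

\begin{lemma}\label{upper}
We have $\Theta\le\frac{13312}{9}\pi^2<1480\pi^2$.
\end{lemma}

\begin{proof}
Identify $\R^4$ with the quaternions and $\R^3$ with the imaginary ones. Fix $e\in S^2$ and put
\[
q(x)=\frac{1-|x|^4+2xe\bar x}{1+|x|^4}\in S^3,\qquad v=qe\bar q .
\]
Since $q(x/|x|^2)=-\overline{q(x)}$, these maps are smooth on $S^4$. Write $x=\exp(t)y$ with $y\in S^3$, and let $h(y)=ye\bar y$ be the Hopf map. Then $q=\cos\frac\theta2+h\sin\frac\theta2$, where $\theta(t)$ increases from $0$ to $2\pi$ and $\sin\frac\theta2=b:=1/\cosh2t$. Thus $q$ is the suspension of $h$, and $v=h\circ q$ generates $\pi_4(S^2)$.

The vector $v$ is the rotation of $e$ about $h$ through the angle $\theta$, so
\[
v=\frac{1+2\cos\theta}3\,e+\sin\theta\,(h\times e)+(1-\cos\theta)\Big(\langle h,e\rangle h-\frac e3\Big).
\]
The three vector-valued functions of $y$ on the right are pull-backs by $h$ of spherical harmonics of degrees $0,1,2$. They are eigenfunctions of $-\Delta_{S^3}$ with eigenvalues $m=0,8,24$, and their mean squares are $1,\frac23,\frac29$. We have $\Delta_0=|x|^{-2}(\p_t^2+2\p_t+\Delta_{S^3})$, and each of the three coefficients $a(t)$ satisfies
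\[
\int_\R(a''+2a'-ma)^2dt=\int_\R\big((a'')^2+(4+2m)(a')^2+m^2a^2\big)dt .
\]
Adding the three contributions gives
\[
\frac{\cP(v)}{2\pi^2}=\int_\R\Big(\frac23\big((\theta'')^2+(\theta')^4\big)+\frac{40}3(\theta')^2+\frac{128}3\sin^2\theta+128(1-\cos\theta)^2\Big)dt .
\]
Here $\theta'=4b$, $(\theta'')^2=64b^2(1-b^2)$, $\sin^2\theta=4b^2(1-b^2)$ and $1-\cos\theta=2b^2$. Since $\int b^2dt=1$ and $\int b^4dt=\frac23$, the integral equals
\[
128+\frac{640}3+\frac{512}9+\frac{1024}3=\frac{6656}9.\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
Let $v:S^4\to S^2$ be smooth and nonconstant, with $v\times\Delta_0^2v=0$ on $\R^4$. Suppose that the singular values $s_1,s_2$ of its differential satisfy $6s_1s_2\le s_1^2+s_2^2$ at every point of $\R^4$. Then $\cP(v)\ge1944\pi^2$.
\end{lemma}

\begin{proof}
We work on Euclidean $\R^4$. The decay \eqref{tail} holds for any smooth map on $S^4$, and justifies all integrations by parts. Put
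\[
f=|\nabla v|^2=s_1^2+s_2^2,\qquad D_{ij}=\p_i\p_jv+\langle\p_iv,\p_jv\rangle v,
\]
\[
\tau=D_{ii}=\Delta_0v+fv,\qquad\zeta_i=\langle\p_iv,\tau\rangle .
\]
The vectors $D_{ij}$ and $\tau$ are orthogonal to $v$, so $\langle v,\p_i\tau\rangle=-\zeta_i$. Set
\[
G=\int|\nabla f|^2,\quad X=\int\zeta_i\,\p_if,\quad Y=\int f|\tau|^2,\quad Z=\int|\zeta|^2 .
\]
Integration by parts gives
\begin{equation}\label{parts}
\int f\langle\p_iv,\p_i\tau\rangle=-X-Y .
\end{equation}
The equation implies $\langle\Delta_0^2v,\tau\rangle=0$. Using \eqref{parts} and $|\nabla\tau|^2\ge|\zeta|^2$, we get
\begin{equation}\label{test}
0=\int\langle\p_i(\tau-fv),\p_i\tau\rangle=\int|\nabla\tau|^2+2X+Y\ge Z+2X+Y .
\end{equation}

Next, $|\nabla^2v|^2=|D|^2+s_1^4+s_2^4$ and $\langle\p_iv,\p_i\Delta_0v\rangle=\langle\p_iv,\p_i\tau\rangle-f^2$. This gives the Bochner formula
\[
\tfrac12\Delta_0f=|D|^2+\langle\p_iv,\p_i\tau\rangle-2s_1^2s_2^2 .
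\]
Multiplying by $f$ and using \eqref{parts}, we obtain
\begin{equation}\label{bochner}
2\int fs_1^2s_2^2=\frac12G+\int f|D|^2-X-Y .
\end{equation}

Let $D^0_{ij}=D_{ij}-\frac14\delta_{ij}\tau$. Then $|D|^2=|D^0|^2+\frac14|\tau|^2$ and
\[
\tfrac12\p_if-\tfrac14\zeta_i=\langle D^0_{ij},\p_jv\rangle .
\]
The operator norm of a trace-free symmetric $4\times4$ matrix is at most $\sqrt{3/4}$ times its Euclidean norm. Applying this to the three components of $D^0$, and then the Cauchy-Schwarz inequality, we find $|\frac12\nabla f-\frac14\zeta|^2\le\frac34f|D^0|^2$. Hence
\[
\int f|D|^2\ge\frac13G-\frac13X+\frac1{12}Z+\frac14Y .
\]
Insert this in \eqref{bochner}, and use first \eqref{test} and then $|X|\le\frac12(G+Z)$:
\begin{equation}\label{gain}
\begin{split}
2\int fs_1^2s_2^2&\ge\frac56G-\frac43X+\frac1{12}Z-\frac34Y\\
&\ge\frac56G+\frac16X+\frac56Z\ge\frac34G .
\end{split}
\end{equation}

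By hypothesis $2s_1^2s_2^2\le f^2/18$. Since $|\Delta_0v|^2=|\tau|^2+f^2$, we have $\|f\|_{L^2}^2\le\cP(v)$. The sharp Sobolev inequality on $\R^4$ \cite{Talenti} states that $S\|f\|_{L^4}^2\le G$, where $S^2=32\pi^2/3$. So \eqref{gain} gives
\[
\frac34G\le\frac1{18}\int f^3\le\frac1{18}\|f\|_{L^2}\|f\|^2_{L^4}\le\frac{\cP(v)^{1/2}}{18S}\,G .
\]
As $v$ is nonconstant, $G>0$. Therefore $\cP(v)\ge(27/2)^2S^2=1944\pi^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bubble}]
Let $v$ be a bubble. By Lemmas \ref{upper} and \ref{lower}, the singular values of its differential satisfy $s_1^2+s_2^2<6s_1s_2$ at some $x_*\in\R^4$. The map $x\mapsto v(x_*+x/|x|^2)$ is again a bubble, and its linear map $A$ is the differential of $v$ at $x_*$.
\end{proof}

From now on $s_1,s_2>0$ denote the numbers in Proposition \ref{bubble}. We may compose that bubble with elements of $O(4)$ and $O(3)$. By the singular value decomposition, \emph{every $e\in S^2$ and every linear map $A:\R^4\to e^\perp$ with singular values $s_1,s_2$ occur in \eqref{tail} for some bubble.} We shall also need one identity.

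\begin{lemma}\label{flux}
Every bubble satisfies $\int_{\R^4}\p_iv\times\Delta_0v\,dx=-4\pi^2\,e\times A_i$.
\end{lemma}

\begin{proof}
Put $m=v\times\Delta_0v$. The equation $v\times\Delta_0^2v=0$ can be written as
\[
\Delta_0m=2\p_j(\p_jv\times\Delta_0v).
\]
Multiply by $x_i$, integrate over $B_R$, and let $R\to\infty$. Since $\p_jv\times\Delta_0v=O(|x|^{-5})$, the right side tends to $-2\int\p_iv\times\Delta_0v$. We have $\Delta_0\psi=-4Ax/|x|^4$, so $m=-4|x|^{-4}e\times Ax+O(|x|^{-4})$, and this expansion may be differentiated. The left side is therefore
\[
\int_{\p B_R}\Big(x_i\p_rm-\frac{x_i}Rm\Big)\longrightarrow16\int_{S^3}x_i\,e\times Ax=8\pi^2e\times A_i .\qedhere
\]
\end{proof}

\section{Existence of an energy-minimizer in a homotopy class}

The remaining ingredient is the following estimate. We first deduce the theorems from it.

\begin{prop}\label{glue}
Let $J\in p(\sigma)$ be a smooth biharmonic almost complex structure. Then $E_0(\sigma)\le\cE_2(J)+\Theta$. The inequality is strict unless $\nabla J\equiv0$ and $\Ric\equiv0$.
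\end{prop}

\begin{proof}[Proof of Theorem \ref{main1}]
Take a minimizing sequence in $\sigma$, and pass to a subsequence with weak limit $J$ and defect measure $\nu$. By Proposition \ref{limit}, $J$ is smooth and biharmonic. If $J\notin\sigma$, the same proposition and \eqref{split} give
\begin{equation}\label{loss}
J\in p(\sigma),\qquad E_0(\sigma)\ge\cE_2(J)+\Theta .
\end{equation}
Proposition \ref{glue} then forces $\nabla J\equiv0$ and $\Ric\equiv0$, so $\sigma$ is exceptional, contrary to assumption. Hence $J\in\sigma$. Now \eqref{split} shows that $\cE_2(J)=E_0(\sigma)$ and $\nu=0$. By the elliptic estimate the convergence is strong in $W^{2,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Exceptional classes exist only when $g$ is Ricci-flat K\"ahler. A compact Ricci-flat K\"ahler surface is finitely covered by a torus or a $K3$ surface \cite{Beau}. For a fixed orientation, the parallel elements of $\cJ_g$ form the unit sphere in the vector space of parallel sections of $V$. This sphere has at most two components, so at most two classes are exceptional. The result follows from Theorem \ref{main1}.
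\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The bounds on $\Theta$ are Lemmas \ref{exist} and \ref{upper}. If $\sigma$ has no minimizer, then \eqref{loss} holds. By Proposition \ref{glue}, $J$ is parallel and $E_0(\sigma)=\Theta$; in particular $E_0(p(\sigma))=0$.

If $p(\sigma)$ has a minimizer, we apply Proposition \ref{glue} to it and get the stated inequality, which is strict unless $\sigma$ is exceptional. If $p(\sigma)$ has none, then $E_0(\sigma)=0$ by the preceding paragraph, and the strict inequality is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
\emph{Step 1: the competitor.}
Take normal coordinates on a small ball $B_{2\delta}$ about a point $x_0$. Choose an oriented orthonormal frame of $V$ there in which $J$ is a constant vector $e$. In this frame $\nabla_i=\p_i+\Gamma_i$, with $\Gamma_i(x)\in\mathfrak{so}(3)$. Let $v$ be a bubble with $v(\infty)=e$. Fix a cutoff function $\chi$ supported in $B_{2\delta}$ and equal to $1$ on $B_\delta$. For small $\l>0$ define
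\[
J_\l=\Pi\big(e+\chi(x)(v(x/\l)-e)\big)\ \text{ on }B_{2\delta},\qquad J_\l=J\ \text{ elsewhere}.
\]
Then $J_\l=v(x/\l)$ on $B_\delta$, and $v(x/\l)-e=O(\l)$ for $|x|\ge\delta$. So $J_\l$ is smooth. Its restriction to $B_{2\delta}$, extended by $e$ to $S^4$, is uniformly close to $v(\cdot/\l)$ and hence essential. Thus $J_\l\in p([J])=\sigma$.

Put $\phi=J_\l-J$ and $\varrho=\l+|x|$. By \eqref{tail},
\begin{equation}\label{size}
|\p^j\phi|\le C\l\varrho^{-1-j},\qquad j=0,1,2,
\end{equation}
where from now on constants are independent of $\l$. Since $J$ is biharmonic, $\Delta^2J=\beta J$ for a smooth function $\beta$. Since $|J+\phi|=1$, we have $2\langle J,\phi\rangle=-|\phi|^2$. Hence $2\int\langle\Delta J,\Delta\phi\rangle=-\int\beta|\phi|^2=O(\l^2)$, and
\begin{equation}\label{cross}
\cE_2(J_\l)=\cE_2(J)+\int_{B_\delta}|\Delta\phi|^2dv+O(\l^2).
\end{equation}

\emph{Step 2: the term of order $\l$.}
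Write $\Gamma_i(0)=\gamma_i\times$ with $\gamma_i\in\R^3$, so that $\nabla_iJ(x_0)=\gamma_i\times e$. In normal coordinates $\sqrt{\det g}=1+O(|x|^2)$ and
\[
\Delta\phi=\Delta_0\phi+2\gamma_i\times\p_i\phi+O\big(|x|^2|\p^2\phi|+|x||\p\phi|+|\phi|\big).
\]
With \eqref{size} this gives
\[
|\Delta\phi|^2\sqrt{\det g}=|\Delta_0\phi|^2+4\langle\gamma_i,\p_i\phi\times\Delta_0\phi\rangle+O(\l^2\varrho^{-4}).
\]
On $B_\delta$ we have $\phi=v(x/\l)-e$. For this function, the integrals of the first two terms over $\R^4\setminus B_\delta$ are $O(\l^2)$. Rescaling, and using Lemma \ref{flux} and \eqref{cross}, we obtain
\begin{equation}\label{first}
\cE_2(J_\l)=\cE_2(J)+\Theta-16\pi^2\l\sum_i\langle\nabla_iJ(x_0),A_i\rangle+O\Big(\l^2\log\frac1\l\Big).
\end{equation}
Letting $\l\to0$ proves $E_0(\sigma)\le\cE_2(J)+\Theta$.

Suppose that $\nabla J(x_0)\ne0$ for some $x_0$. Choose orthonormal bases in which the linear map $\nabla J(x_0):\R^4\to e^\perp$ is diagonal with nonnegative entries. Choose the bubble so that $A$ is diagonal in the same bases, with entries $s_1,s_2$. The sum in \eqref{first} is then positive, and the inequality is strict.

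\emph{Step 3: the logarithmic term.}
Suppose now that $\nabla J\equiv0$. We take the frame of $V$ to be radially parallel; $J$ is constant in such a frame. Let $F_{ki}=[\nabla_k,\nabla_i]$ be the curvature of $V$ at $x_0$. Let $R_{ikjl}$, $R_{kl}=R_{ikil}$ and $R$ be the Riemann, Ricci and scalar curvatures at $x_0$, with $R_{1212}$ a sectional curvature. The standard expansions are
\begin{gather*}
\Gamma_i=\tfrac12x_kF_{ki}+O(|x|^2),\qquad g^{ij}=\delta_{ij}+\tfrac13R_{ikjl}x_kx_l+O(|x|^3),\\
\sqrt{\det g}=1-\tfrac16\Ric(x,x)+O(|x|^3).
\end{gather*}
As $F_{ki}=-F_{ik}$, we also have $\p_i\Gamma_i=O(|x|)$. It follows that
\[
\Delta\phi=\Delta_0\phi+L\phi+O\big(|x|^3|\p^2\phi|+|x|^2|\p\phi|+|x||\phi|\big),
\]
where
\[
L=\tfrac13R_{ikjl}x_kx_l\p_i\p_j-\tfrac23R_{jk}x_k\p_j+x_kF_{ki}\p_i .
\]
By \eqref{size},
\begin{gather*}
|\Delta\phi|^2\sqrt{\det g}=|\Delta_0\phi|^2+Q(\phi)+O(\l^2\varrho^{-3}),\\
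Q(\phi):=2\langle\Delta_0\phi,L\phi\rangle-\tfrac16\Ric(x,x)|\Delta_0\phi|^2 .
\end{gather*}
The error term has integral $O(\l^2)$ over $B_\delta$, and $Q(\phi)$ has integral $O(\l^2)$ over $B_\l$. For $\l\le|x|\le\delta$, \eqref{tail} gives $Q(\phi)=\l^2Q(\psi)+O(\l^3|x|^{-5})$. The function $Q(\psi)$ is homogeneous of degree $-4$. If $\overline Q$ denotes its mean over $S^3$, then \eqref{cross} becomes
\begin{equation}\label{second}
\cE_2(J_\l)=\Theta+2\pi^2\,\overline Q\,\l^2\log\frac1\l+O(\l^2).
\end{equation}

We compute $\overline Q$. On $|x|=1$,
\[
\p_j\psi=A_j-2x_jAx,\qquad\p_i\p_j\psi=-2(x_iA_j+x_jA_i+\delta_{ij}Ax)+8x_ix_jAx .
\]
So $\Delta_0\psi=-4Ax$, and the symmetries of the curvature give
\[
L\psi=\tfrac23\Ric(x,x)Ax-\tfrac23R_{jk}x_kA_j+x_kF_{ki}A_i .
\]
Consequently
\[
Q(\psi)=-8\Ric(x,x)|Ax|^2+\tfrac{16}3R_{jk}x_k\langle Ax,A_j\rangle-8x_k\langle Ax,F_{ki}A_i\rangle .
\]
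The mean of $x_ix_j$ over $S^3$ is $\frac14\delta_{ij}$, and the mean of $x_ix_jx_kx_l$ is $\frac1{24}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. Therefore
\begin{equation}\label{mean}
\overline Q=-\tfrac13R|A|^2+\tfrac23R_{ij}\langle A_i,A_j\rangle-2\langle A_k,F_{ki}A_i\rangle .
\end{equation}

\emph{Step 4: the sign of $\overline Q$.}
Suppose that $\nabla J\equiv0$ and $\Ric(x_0)\ne0$. The Ricci tensor is $J$-invariant. We can thus choose the coordinates so that at $x_0$ we have $J\p_1=\p_2$, $J\p_3=\p_4$ and
\[
\Ric=\operatorname{diag}(\kappa_1,\kappa_1,\kappa_2,\kappa_2),\qquad|\kappa_1|\ge|\kappa_2|,\quad\kappa_1\ne0 .
\]
On a K\"ahler surface, the parallel subbundle $J^\perp\subset V$ is the real plane bundle underlying the canonical bundle. Its curvature is, up to sign, the Ricci form $\Ric(J\cdot,\cdot)$ times the rotation by a right angle. So $F_{12}$ acts on $e^\perp$ as $\pm\kappa_1\,e\times$. We can therefore choose an orthonormal basis $a_1,a_2$ of $e^\perp$ with $\langle a_1,F_{12}a_2\rangle=|\kappa_1|$. Take a bubble with
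\[
A_1=s_1a_1,\qquad A_2=s_2a_2,\qquad A_3=A_4=0 .
\]
Then $\langle A_k,F_{ki}A_i\rangle=2|\kappa_1|s_1s_2$. Since $R=2(\kappa_1+\kappa_2)$, formula \eqref{mean} gives
\[
\overline Q=-\tfrac23\kappa_2(s_1^2+s_2^2)-4|\kappa_1|s_1s_2\le-\tfrac23|\kappa_1|\big(6s_1s_2-s_1^2-s_2^2\big).
\]
This is negative by Proposition \ref{bubble}. By \eqref{second}, $\cE_2(J_\l)<\Theta=\cE_2(J)+\Theta$ for small $\l$.
\end{proof}

\section{Appendix}

\subsection{The involution $p$}
None of the proofs above depends on whether $\sigma$ and $p(\sigma)$ are distinct. The point matters for the comparison with \cite{He}, where Lemma 3.1 asserts that they coincide on simply-connected non-spin manifolds. The argument given there uses the set $[M,S^2]$, which classifies sections of the trivial $S^2$-bundle and not of the twistor bundle. That $p$ has no fixed point goes back to Donaldson \cite[Section 6]{D}; see also Connolly-L\^e-Ono \cite{CLO}. For the reader's convenience we include a proof in the case at issue.

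\begin{prop}
If $M$ is simply-connected, then $p(\sigma)\ne\sigma$ for every $\sigma$.
\end{prop}

\begin{proof}
Let $J\in\sigma$ have canonical bundle $K$, and let $W=\mathbb C\oplus K^{-1}$ be the positive spinor bundle of its spin$^c$ structure. Then $w_2(W)=w_2(M)$. The sphere bundle of $V$ is $\mathbb P(W)$, and $J$ corresponds to $\Phi_0=(1,0)$. Let $\Phi_1$ be a unit section of $W$ obtained by changing $\Phi_0$ over a ball $B$ by the generator of $\pi_4(S^3)$. The Hopf map induces an isomorphism $\pi_4(S^3)\to\pi_4(S^2)$, so $\Phi_1$ projects to an element of $p(\sigma)$.

Suppose $p(\sigma)=\sigma$. By homotopy lifting, $\Phi_0$ is homotopic through unit sections to $\gamma\Phi_1$ for some $\gamma:M\to S^1$. Since $\gamma$ is null-homotopic, $\Phi_0$ is homotopic to $\Phi_1$. Return from $\Phi_1$ to $\Phi_0$ by a generic path of sections which is constant outside $B$. We obtain a transverse section of $W$ over $X=M\times S^1$. Its zero set is a framed link in a five-ball. By the Pontryagin-Thom construction, this link represents the nonzero element of $\pi_5(S^4)\cong\Omega_1^{\rm fr}\cong\Omega_1^{\rm spin}$.

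On the other hand, $TX\oplus W$ and $W\oplus W$ are spin; fix spin structures on both. The zero set $Z$ of any transverse section satisfies $TZ\oplus(W\oplus W)|_Z\cong(TX\oplus W)|_Z$, and so inherits a spin structure. For a link in a ball this is the one given by the framing. The same construction on $X\times[0,1]$ shows that $[Z]\in\Omega_1^{\rm spin}$ does not depend on the section. But the pull-back of $\Phi_0$ to $X$ has no zeros, a contradiction.
\end{proof}

\subsection{The exceptional classes and a question}
Let $\sigma$ be exceptional. By Theorem \ref{main3} we have $E_0(\sigma)\le\Theta$, and a minimizer exists if the inequality is strict. The terms which gave strictness in \eqref{first} and \eqref{second} both vanish in this case. The next term has order $\l^2$, the same order as the cost of the cutoff, so the local construction of Section 4 does not decide the matter.

\begin{question}
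Is there a Ricci-flat K\"ahler surface with an exceptional class that contains no minimizer?
\end{question}

\end{document}
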